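\documentclass[12pt,reqno,a4paper]{amsart}
\usepackage{fullpage,amsmath,amssymb}
\usepackage[T1]{fontenc}
\newtheorem{theorem}{Theorem}
\newtheorem{remark}{Remark}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\renewcommand{\epsilon}{\varepsilon}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\def\Z{\mathbb{Z}}
\def\R{\mathbb{R}}
\def\P{\mathbb{P}}
\def\E{\mathbb{E}}
\def\cL{\mathcal{L}}
\def\cS{\mathcal{S}}
\def\cH{\mathcal{H}}
\def\cU{\mathcal{U}}
\def\cF{\mathcal{F}}

\title{Random Piecewise Expanding Maps: Equidistribution and Invariance Principles from Every Initial Point}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
We prove that typical random compositions of finitely many piecewise expanding maps, in any dimension, have no exceptional initial points. Exponential equidistribution and the almost sure invariance principle hold from every point, and their fiberwise versions hold for every Frostman initial measure. Equidistribution from every point persists for every ergodic noise of positive entropy.
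\end{abstract}
\maketitle

\section{Introduction}

The purpose of this paper is to remove absolute continuity of the initial distribution from the limit theorems for random piecewise expanding maps. We are given maps $f_1,\dots,f_k$ of the torus and a random sequence of letters $\omega$, and we study the orbits $f_\omega^n x=f_{\omega_{n-1}}\circ\cdots\circ f_{\omega_0}(x)$. An almost sure invariance principle (ASIP) couples the Birkhoff sums along these orbits with sums of independent Gaussian variables, up to an error much smaller than $\sqrt n$. It is called \emph{annealed} when $\omega$ is part of the randomness and \emph{quenched} when $\omega$ is frozen.

The annealed ASIP is due to Aimino, Nicol and Vaienti \cite{ANV}. Dragi\v cevi\'c, Froyland, Gonz\'alez-Tokman and Vaienti \cite{DFGV} proved the quenched ASIP, with an error of order $n^{1/4}$ up to logarithms. Later work covers vector-valued observables \cite{DH}, cocycles that expand on average \cite{DHS} and sequential systems \cite{DoH}. These proofs go through transfer operators, so the initial point must have a density with respect to the reference measure. They say nothing about a specified point, and they do not exclude singular stationary measures. For a single map the restriction is real, because of periodic orbits and invariant Cantor sets. For noise with a density it is harmless, because one step smooths out a point mass. With finitely many maps there is no smoothing: $n$ steps lead to at most $k^n$ points, and the entropy of the noise may be far smaller than the rate of expansion.

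Results about \emph{all} initial points belong to the theory of measure rigidity, which began with Furstenberg \cite{Fu}. For linear actions on tori, quantitative equidistribution was proved by Bourgain, Furman, Lindenstrauss and Mozes \cite{BFLM}. See \cite{BQ} for homogeneous spaces, \cite{HLL} for affine actions, \cite{Bo} for the central limit theorem, and \cite{DGW} for uniqueness of the stationary measure for certain affine expanding maps. For random diffeomorphisms we refer to Brown and Rodriguez Hertz \cite{BRH} and to the recent work of B\'enard and Zhang \cite{BZ}. For one map, Host \cite{Ho} and Hochman and Shmerkin \cite{HS} obtained equidistribution from fractal measures with a suitable dynamical structure. These works rely on algebraic structure, invertibility or special initial measures. We know of no quantitative result from every point for nonlinear expanding maps under finite noise.

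We prove three theorems for almost every small $C^r$ perturbation of a given tuple of piecewise expanding maps. For independent letters, the orbit of every point equidistributes exponentially fast and obeys the ASIP (Theorem~\ref{T1}). For almost every frozen $\omega$, the ASIP of \cite{DFGV} holds with the same error when Lebesgue measure is replaced by any prescribed Frostman measure, such as length on a curve or a Cantor measure (Theorem~\ref{T2}). Finally, the orbit of every point equidistributes under every ergodic noise of positive entropy (Theorem~\ref{T3}). Two maps suffice, they may be discontinuous, and no inequality between entropy and expansion is required.

The method is to regard the fine scales of the perturbation as a hidden noise with a density. An orbit that enters a tiny cell which has not been visited before receives a fresh random kick, and the expansion spreads this kick over the whole torus. Revealing many orbits one after another produces a martingale with doubly exponential concentration, which permits a union bound over all initial points. Several ingredients have well-known models. Parameter exclusion by local perturbations is used in \cite{KH,Ts}, and the passage from two-point averages to quenched statements in \cite{BS,ALS}. The block coupling follows \cite{BP}, and the counting in Theorem~\ref{T3} follows \cite{KST}.

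We do not improve the exponent $1/4$, and we do not decide the question for any explicitly given nonlinear tuple. It would be interesting to know whether the good tuples contain an open and dense set, and whether exponential rates hold for typical $C^\infty$ or analytic tuples.

\section{Preliminaries and statement of the main results}

\subsection{Preliminaries}
Let $X=\mathbb T^d$, with Lebesgue measure $m$ and Euclidean distance $|x-y|$. Let $I=\{1,\dots,k\}$ with $k\ge2$, and let $\sigma$ be the shift on $\Omega=I^\Z$. Fix a finite Borel partition of $X$ into \emph{pieces}, and let $\cS$ be the union of their boundaries, which may be empty. If $|x-y|<\dist(x,\cS)$, then $x$ and $y$ lie in the same piece.

A \emph{branch} $b$ consists of a letter and a piece, and $X_b$ denotes the closure of that piece. We are given continuous maps $f_b\colon X_b\to X$, and $f_i$ is the map that agrees on each piece with the corresponding branch of the letter $i$. Fix an integer $r\ge2$ and $\epsilon_0>0$. Let $\cU$ be the set of maps obtained from one of the $f_i$ by replacing each of its branches $f_b$ with $f_b+V_b$, where $V_b\colon X\to\R^d$ and $\|V_b\|_{C^r}\le\epsilon_0$. We assume the following.
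\begin{enumerate}
\item[(A1)] There are $1<\lambda\le\Lambda$ and $0<\rho_*<1/4$ such that every $g=f_b+V_b$ as above satisfies $\lambda|x-y|\le|g(x)-g(y)|\le\Lambda|x-y|$ for $x,y\in X_b$ with $|x-y|\le\rho_*$.
\item[(A2)] $m\{x:\dist(x,\cS)\le\rho\}\le C\rho$ for all $\rho>0$.
\item[(A3)] The family $\cU$ is uniformly good in the sense of \cite{DFGV}. That is, its maps are nonsingular, with transfer operators $\cL_g$, and there is a notion of variation satisfying (V1)--(V8) of \cite{DFGV} with the properties below. The norm $\|\cdot\|_{BV}=\var+\|\cdot\|_1$ is dominated by the Lipschitz norm, and uniformly in $g,g_1,g_2,\ldots\in\cU$:
\begin{itemize}
\item $\cL_g$ and $\varphi\mapsto\varphi\circ g$ are bounded on $BV$;
\item $\|\cL_{g_n}\cdots\cL_{g_1}\varphi\|_{BV}\le C\theta^n\|\varphi\|_{BV}$ if $\int\varphi\,dm=0$, where $\theta<1$;
\item for each $a>0$ and each large $n$, the functions $\cL_{g_n}\cdots\cL_{g_1}\varphi$ have a common positive lower bound over all probability densities with $\var\varphi\le a$.
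\end{itemize}
\end{enumerate}
We recall that $BV$ is then an algebra which embeds continuously in $L^\infty(m)$.

We now define a typical perturbation. For $j\ge2$, let $\mathcal Q_j$ be the partition of $X$ into dyadic cubes of side $2^{-j}$. For $Q\in\mathcal Q_j$, choose a smooth function $0\le\zeta_Q\le1$ which equals $1$ on $Q$, is supported in the concentric cube of triple side, and satisfies $\|\zeta_Q\|_{C^r}\le C2^{rj}$. Its support has diameter at most $\rho_j:=3\sqrt d\,2^{-j}$. For $t=(t_{b,Q})$, with each $t_{b,Q}$ in the unit ball of $\R^d$, put
\[
f^t_b=f_b+\sum_{j\ge2}a_j\sum_{Q\in\mathcal Q_j}t_{b,Q}\,\zeta_Q,\qquad a_j=\epsilon_12^{-(r+1)j}.
\]
Here $\epsilon_1\in(0,1)$ is any number so small that all the resulting maps $f_i^t$ belong to $\cU$. The coordinates with $Q\in\mathcal Q_j$ are said to have \emph{level} $j$. Let $\Pi$ be the law under which the $t_{b,Q}$ are independent with a common Lipschitz density. This is a probe in the sense of \cite{HSY}.

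From now on all maps are the perturbed ones, and we usually omit $t$. For a word $u=u_0\cdots u_{n-1}$ we write $f_u=f_{u_{n-1}}\circ\cdots\circ f_{u_0}$. The \emph{$u$-orbit} of $x$ is the sequence $x_0=x$, $x_{l+1}=f_{u_l}(x_l)$, $l<n$. The skew product is $\tau(\omega,x)=(\sigma\omega,f_{\omega_0}x)$.

Our observables must be defined at every point. Let $\osc(\phi,z,\rho)$ be the difference between the supremum and the infimum of $\phi$ on the open ball of radius $\rho$ about $z$. A Borel function $\phi$ is \emph{regular} if, for some $\beta\in(0,1]$,
\[
\|\phi\|_\beta:=\sup|\phi|+\sup_{\rho>0}\rho^{-\beta}\int\osc(\phi,z,\rho)\,dm(z)<\infty .
\]
H\"older functions, indicators of balls and, for $d=1$, functions of bounded variation are regular. Balls $B(y,\rho)$ are closed, and for a measure $\nu$ we put $\nu^*(\rho)=\sup_y\nu(B(y,\rho))$. The constants $C,c>0$ may change from line to line.

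\subsection{Example 1: Smooth expanding maps}
Take $X$ as the only piece, and let $f_1,\dots,f_k$ be arbitrary $C^r$ maps with $|Df_i(x)v|>|v|$ for all $x$ and all $v\ne0$. Then (A1)--(A3) hold for small $\epsilon_0$, with any H\"older seminorm as the variation. The conclusions below therefore hold for almost every perturbation of \emph{every} such tuple, and in particular for a $C^r$-dense set of tuples.

\subsection{Example 2: Random Lasota--Yorke maps}
Let $d=1$ and let the pieces be two or more arcs. Suppose that each branch is $C^r$, satisfies $|f_b'|>2$, and has a lift whose image is longer than $1$. Then (A1)--(A3) hold for small $\epsilon_0$, with the usual variation. Both examples are checked in Appendix~\ref{app}. The more general one- and multidimensional classes of \cite[Sections 2.2 and 2.3]{DFGV} are also allowed, whenever they satisfy (A1)--(A3).

\subsection{Further properties of the random ACIM}
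The next lemma collects facts from \cite{DFGV} about the absolutely continuous invariant measure (ACIM).

\begin{lemma}\label{acim}
For every sequence $(g_l)_{l\in\Z}$ in $\cU$ there are probability densities $h_l$, depending only on $g_{l-1},g_{l-2},\dots$, such that $\cL_{g_l}h_l=h_{l+1}$, $C^{-1}\le h_l\le C$, $\|h_l\|_{BV}\le C$, and
\begin{equation}\label{memory}
\|\cL_{g_{n-1}}\cdots\cL_{g_0}\varphi-h_n\|_\infty\le C\theta^n\|\varphi\|_{BV}
\end{equation}
for every probability density $\varphi$. If $\|\phi_l\|_{BV}\le1$, $x_0$ has density $h_0$ and $x_{l+1}=g_l(x_l)$, then
\begin{equation}\label{azuma}
\Pr\Big(\Big|\sum_{l<n}\Big(\phi_l(x_l)-\int\phi_lh_l\,dm\Big)\Big|>s\Big)\le Ce^{-cs^2/n}.
\end{equation}
The constants do not depend on the sequence.
\end{lemma}

\begin{proof}
By (A3), $h_l=\lim_n\cL_{g_{l-1}}\cdots\cL_{g_{l-n}}1$ exists in $BV$ and has the stated properties. Put $\tilde\phi_l=\phi_l-\int\phi_lh_l\,dm$. The functions $G_l=h_l^{-1}\sum_{0\le i<l}\cL_{g_{l-1}}\cdots\cL_{g_i}(\tilde\phi_ih_i)$ are uniformly bounded. As in \cite[Section 3]{DFGV}, the variable $\tilde\phi_l(x_l)+G_l(x_l)-G_{l+1}(x_{l+1})$ has mean zero given $x_{l+1}$. Azuma's inequality for these reverse martingale differences gives \eqref{azuma}.
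\end{proof}

For the sequence $(f_{\omega_l})$ we write $\mu_\omega=h_0m$. This measure depends only on the \emph{past} $(\omega_l)_{l<0}$. A $\sigma$-invariant probability $\P$ gives the $\tau$-invariant measure $\mu=\int\delta_\omega\times\mu_\omega\,d\P$, whose marginal on $X$ we denote by $\bar\mu$. For observables $\psi_1,\dots,\psi_k$, let
\[
S_n(\omega,x)=\sum_{l<n}\psi_{\omega_l}(f^l_\omega x),\qquad \tilde S_n(\omega,x)=S_n(\omega,x)-\int S_n(\omega,\cdot)\,d\mu_\omega .
\]
We recall \cite[Theorem 1]{DFGV}. If $\P$ is ergodic and $\psi_i\in BV$, then $n^{-1}\int\tilde S_n^2\,d\mu_\omega$ converges almost surely to a constant $\Sigma^2$. If $\Sigma^2>0$ and $\epsilon>5/4$, then for almost every $\omega$ an enlargement of $(X,\mu_\omega)$ carries independent centered Gaussian variables $Z_l$ such that
\begin{equation}\label{asip}
\tilde S_n-\sum_{l<n}Z_l=O(n^{1/4}\log^\epsilon n)\quad\text{almost surely.}
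\end{equation}

\subsection{Statement of the main results}
Assume (A1)--(A3). There is one set of parameters $t$, of full $\Pi$-measure, for which the following three theorems hold. It does not depend on the noise, the observables or the initial condition. We call $\P$ \emph{Bernoulli} if $\P=p^{\otimes\Z}$ for a probability vector $p$ with $\max_ip_i<1$.

\begin{theorem}\label{T1}
Let $\P$ be Bernoulli.
\begin{enumerate}
\item[(i)] For each $\beta\in(0,1]$ there are $C,c>0$ such that, for all $n$ and $\phi$,
\[
\sup_{x\in X}\Big|\E\,\phi(f^n_\omega x)-\int\phi\,d\bar\mu\Big|\le Ce^{-cn}\|\phi\|_\beta .
\]
\item[(ii)] If the $\psi_i$ are regular, there is $\Sigma_0\ge0$ with the following property. For every $x\in X$, an enlargement of $(\Omega,\P)$ carries a standard Brownian motion $W$ such that
\[
S_n(\omega,x)-n\int\psi_{\omega_0}\,d\mu=W(\Sigma_0^2n)+O(n^{1/4}\log n)\quad\text{almost surely.}
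\]
\end{enumerate}
\end{theorem}

\begin{theorem}\label{T2}
Let $\P$ be Bernoulli, and let $\nu$ be a Frostman probability measure, that is, $\nu^*(\rho)\le M\rho^\alpha$ for some $M,\alpha>0$ and all $\rho>0$.
\begin{enumerate}
\item[(i)] For each $\beta\in(0,1]$ there is $c>0$ such that, for almost every $\omega$ and all $n$ and $\phi$,
\[
\Big|\int\phi\circ f^n_\omega\,d\nu-\int\phi\,d\mu_{\sigma^n\omega}\Big|\le C(\omega)e^{-cn}\|\phi\|_\beta .
\]
\item[(ii)] Let the $\psi_i$ be regular and in $BV$. For almost every $\omega$ there is a coupling of $x\sim\nu$ and $y\sim\mu_\omega$ such that
\[
S_n(\omega,x)-S_n(\omega,y)=O(n^{1/4}\log n)\quad\text{almost surely.}
\]
In particular, if $\Sigma^2>0$, the quenched ASIP \eqref{asip} holds on an enlargement of $(X,\nu)$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{T3}
Let $\P$ be any ergodic $\sigma$-invariant measure of positive entropy. Let $x$ be any point of $X$, or more generally any measurable function of the past. Then, for almost every $\omega$,
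\[
\frac1N\sum_{l<N}\delta_{\tau^l(\omega,x)}\longrightarrow\mu\quad\text{weakly.}
\]
\end{theorem}

\begin{remark}\rm
By Theorem~\ref{T1}, $\bar\mu$ is the only stationary measure, with no assumption on entropy or dimension. Since $\bar\mu\ge cm$, any two of the maps generate a semigroup all of whose orbits are dense. By Theorem~\ref{T3}, $\mu$ is the only $\tau$-invariant measure with marginal $\P$ whose sample measures depend only on the past. To see this, write a sample point as a function of the past and of an independent uniform variable.
\end{remark}

\begin{remark}\rm
A measure that vanishes on all sets of Hausdorff dimension zero has positive lower local dimension almost everywhere. It is therefore a countable convex combination of Frostman measures, and Theorem~\ref{T2}(ii) holds for it as well.
\end{remark}

\begin{remark}\rm
Some tuples must be excluded: $x\mapsto2x$ and $x\mapsto3x$ have a common fixed point. Theorem~\ref{T2} fails for point masses, since nothing random is then left. Theorem~\ref{T3} fails in Example~1 for periodic noise, since a composition of expanding maps has a fixed point.
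\end{remark}

\section{Non-concentration of the tree of orbits}\label{S3}

In this section we show that few words can send a given point close to another one. Define
\[
N(n,\rho)=\max_{x,y\in X}\#\{u\in I^n:\dist(f_ux,\cS\cup\{y\})\le\rho\},
\]
and define $N_0(n,\rho)$ in the same way with $\cS$ omitted. Let $\mathcal R_n(\rho)$ be the set of $z$ such that, for some $u\in I^n$, the $u$-orbit of $z$ satisfies $|z_l-z_{l'}|\le\rho$ for two times $l<l'$.

\begin{lemma}\label{cover}
There is $C_0$ such that, for all $t$, $n\ge1$ and $\rho>0$, each of the following sets is covered by $e^{C_0n}$ balls of radius $\rho$: the set $\mathcal R_n(\rho)$, and the set $f_u^{-1}B(y,\rho)$ for a word $u$ of length at most $n$.
\end{lemma}

\begin{proof}
Group the starting points by the sequence of branches they use and by the cell containing them in a grid of diameter $\rho_*\Lambda^{-n}$. There are $e^{O(n)}$ groups. Within a group, each step multiplies distances by at least $\lambda$. Thus a group meets $f_u^{-1}B(y,\rho)$ in a set of diameter at most $2\rho$. If two points $z,z'$ of a group belong to $\mathcal R_n(\rho)$ with the same times $l<l'$, then
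\[
\lambda|z_l-z_l'|\le|z_{l'}-z'_{l'}|\le|z_l-z'_l|+2\rho,
\]
so $|z-z'|\le2\rho/(\lambda-1)$.
\end{proof}

We start from a qualitative estimate.

\begin{lemma}\label{base}
For $\Pi$-almost every $t$ and every $n$, there is $\rho>0$ with $N_0(n,\rho)\le2$.
\end{lemma}

\begin{proof}
Suppose this fails for $t$ and $n$. By compactness, and continuity of the branches on the closed sets $X_b$, there are points $x,y$ and three different sequences of $n$ branches that take $x$ to $y$. Form the connected directed graph whose vertices are the points visited, and whose edges are the distinct pairs $(z,b)$ used, with $(z,b)$ leading from $z$ to $f_b^t(z)$. A graph with at most one undirected cycle has at most two directed walks of given length between given vertices. Indeed, if there is no directed cycle, the walks are simple paths. If the cycle is directed, a walk is determined by its number of turns, hence by its length. So the numbers $\mathsf e$ of edges and $\mathsf v$ of vertices satisfy $\mathsf e>\mathsf v$.

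Fix such a labelled graph and a level $j$. It suffices to show that, almost surely, the graph has no realization with vertices more than $\rho_j$ apart. Cover $X^{\mathsf v}$ by $C\delta^{-d\mathsf v}$ boxes of side $\delta$. In each box choose, if possible, a configuration with points more than $\rho_j$ apart in which the source of every edge labelled $b$ lies in $X_b$. If $t$ has a realization in the box, the chosen configuration satisfies $|f_b^t(z)-z'|\le C\delta$ for every edge $(z,b)$ with target $z'$. This condition confines $t_{b,Q}$, where $z\in Q\in\mathcal Q_j$, to a ball of radius $C\delta/a_j$. That coordinate does not occur in the condition for any other edge. The total probability is therefore $O(\delta^{d(\mathsf e-\mathsf v)})$, and we let $\delta\to0$.
\end{proof}

Put $q=2d+1$, and fix $l_*\ge1$ with $\lambda^{l_*}\ge2/(\lambda-1)$. We call an ordered list of orbits $(x^s_l)_{l\le n}$ \emph{$j$-separated} if for each $s$ there is a time $l_s<n$ such that $x^s_{l_s}$ is farther than $\rho_j$ from
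\begin{itemize}
\item all points of the preceding orbits, and
\item all points $x_l^s$ with $l\ne l_s$ and $l\le l_s+l_*$.
\end{itemize}

\begin{lemma}\label{config}
There is $C_1\ge1$ such that the following holds for $\Pi$-almost every $t$, all large $n$, all $j$ and all $x,y\in X$. No $j$-separated list of $q$ orbits of length $n$ starting at $x$ has all its endpoints within $e^{-C_1(n+j)}$ of $\cS\cup\{y\}$.
\end{lemma}

\begin{proof}
Let $\rho\le\rho_*/2$. We estimate the probability that such a list exists with precision $\rho$. Fix a set $U\ni x$ from a grid of diameter $\rho\Lambda^{-n}$, and replace $y$ by a point of a $\rho$-net. Fix also the branches used by each orbit, the times $l_s$, and the cubes $Q_s\in\mathcal Q_j$ containing $x^s_{l_s}$. There are at most $e^{C(n+j)}\rho^{-2d}$ choices. Let $\xi_s=t_{b,Q_s}$, where $b$ is the branch of orbit $s$ at time $l_s$.

Let $E_s$ be the event that some orbit starting in $U$ follows the $s$-th sequence of branches and
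\begin{itemize}
\item ends within $2\rho$ of $\cS\cup\{y\}$;
\item lies in $Q_s$ at time $l_s$, and outside $\supp\zeta_{Q_s}$ at all other times up to $l_s+l_*$;
\item never meets $\supp\zeta_{Q_{s'}}$ for $s'>s$.
\end{itemize}
These events are analytic sets, hence measurable. A list as above makes all of them occur, and $E_s$ does not depend on $\xi_{s'}$ for $s'>s$.

Fix all coordinates except $\xi_s$. Take two values $\xi,\xi'$ for which $E_s$ occurs, with $|\xi-\xi'|\le\rho_*\Lambda^{-n}/(2n)$, and put $e=a_j|\xi-\xi'|$. Let $d_l$ be the distance at time $l$ between the two orbits that witness $E_s$. Induction using $d_{l+1}\le\Lambda d_l+e$ gives $d_l\le\rho_*$, so (A1) applies throughout.

Suppose that $e\ge2\rho$. Neither orbit feels $\xi_s$ before time $l_s$, so $d_{l_s+1}\ge e-\rho\ge e/2$. Each of the next $l_*$ steps multiplies the distance by at least $\lambda$, which brings it to at least $e/(\lambda-1)$. After that, $d_{l+1}\ge\lambda d_l-e\ge d_l$. Hence $d_n\ge e/2$, also when time $n$ comes earlier in this process. It follows that $e\le4\rho$ whenever the two endpoints lie in one ball of radius $\rho$.

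By (A2), the target set is covered by $C\rho^{1-d}$ balls of radius $\rho$. The values of $\xi_s$ for which $E_s$ occurs are thus covered by $C(n\Lambda^n)^d\rho^{1-d}$ sets of diameter $4\rho/a_j$. Their probability is at most $e^{C(n+j)}\rho$. Integrating out $\xi_q,\dots,\xi_1$ in this order and summing over the choices, we obtain the bound $e^{C(n+j)}\rho^{q-2d}=e^{C(n+j)}\rho$. For $\rho=e^{-C_1(n+j)}$ with $C_1$ large, this is summable over $(n,j)$, and the Borel--Cantelli lemma applies.
\end{proof}

\begin{proposition}\label{nonconc}
Let $C_*=2C_1$. For $\Pi$-almost every $t$ and every $\eta>0$, we have $N(n,e^{-C_*n})\le e^{\eta n}$ for all large $n$.
\end{proposition}

\begin{proof}
We first claim that, for large $n$, all $j$ and $1\le n'<n$,
\begin{equation}\label{rec}
N(n,e^{-C_1(n+j)})\le k^{n'}\big(Cn\,N_0(n',(n+2)\rho_j)\big)^{n/n'} .
\end{equation}
Fix $x,y$, and suppose that fewer than $q$ orbits from $x$ have been chosen. Let $Y$ consist of their points and of the centers of the balls covering $\mathcal R_{l_*}(\rho_j)$ in Lemma~\ref{cover}. Then $\#Y\le Cn$. Call $u\in I^n$ \emph{confined} if its orbit satisfies $\dist(x_l,Y)\le(n+2)\rho_j$ for all $l<n$. By looking at the times $n',2n',\dots$, we see that the number of confined words is at most the right side of \eqref{rec}.

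If $u$ is not confined, start at a time $l<n$ with $\dist(x_l,Y)>(n+2)\rho_j$. As long as some earlier point of the orbit lies within $\rho_j$ of the current one, move to that point. We end at a point that is farther than $\rho_j$ from $Y$ and from all earlier points. It lies outside $\mathcal R_{l_*}(\rho_j)$, so it is also farther than $\rho_j$ from the next $l_*$ points. Thus the orbit can be appended to a $j$-separated list. If \eqref{rec} failed, we could choose $q$ orbits in this way, all ending near $\cS\cup\{y\}$. This contradicts Lemma~\ref{config}.

Take $n_0$ large and put $n_{s+1}=n_s^2$. By Lemma~\ref{base}, choose $\delta_0>0$ with $N_0(n_0,\delta_0)\le2$. Given $\delta_s$, let $j_s\ge2$ be least with $(n_s^4+2)\rho_{j_s}\le\delta_s$, and put $\delta_{s+1}=e^{-C_1(n_{s+1}+j_s)}$. Write $e_s=n_s^{-1}\log N_0(n_s,\delta_s)$. By \eqref{rec},
\[
\frac1n\log N(n,e^{-C_1(n+j_s)})\le e_s+C\,\frac{\log n_s}{n_s}\qquad(n_{s+1}\le n\le n_{s+2}).
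\]
In particular $e_{s+1}$ obeys this bound. If $n_0$ is large enough, the right side is therefore at most $\eta$ for every $s$. Finally, $j_{s+1}\le C(n_{s+1}+j_s)$, so $j_s/n_s$ is bounded. Hence $j_s\le n_{s+1}\le n$ for large $s$, and the proposition follows.
\end{proof}

Let $\P$ be Bernoulli and $\gamma=-\frac12\log\max_ip_i$. Conditioning on all but the last $n$ letters, we obtain, for all large $n$,
\begin{equation}\label{nc}
\P\big(\dist(f^l_\omega x,\cS\cup\{y\})\le e^{-C_*n}\big)\le e^{-\gamma n}\qquad(l\ge n,\ x,y\in X).
\end{equation}

\section{The exposure martingale and consequences}\label{S4}

Fix a level $j$, and let $\cH_0$ be generated by the coordinates of $t$ of all other levels. To \emph{expose} an orbit means to follow it point by point, revealing at each point $z$ all the level-$j$ coordinates $t_{b,Q}$ with $z\in\supp\zeta_Q$. These determine the next point. We will expose several orbits in succession, with words and starting points independent of $t$. At each stage the unrevealed coordinates are conditionally independent, with their original law.

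Suppose that the exposure of a $u$-orbit $(z_l)$ has just arrived at $z_{n_0}$. Let $\cH$ be the information available at this moment, including the word $u$. Let $Q\in\mathcal Q_j$ contain $z_{n_0}$, and let $b$ be the branch about to be used. We call $z_{n_0}$ the \emph{kick point}, and we call the orbit \emph{fresh} if $t_{b,Q}$ is still unrevealed. This is so whenever the kick point is farther than $\rho_j$ from all points exposed earlier.

For a fresh orbit, let $\tilde t$ be obtained from $t$ by replacing $t_{b,Q}$ with an independent copy. The \emph{hybrid orbit} starts at $\tilde z_{n_0+1}=z_{n_0+1}$ and then follows $u$ with the maps $f^{\tilde t}$. Fix an integer $D\ge3$ such that $\theta^{(D-3)j}a_j^{-d-1}\le e^{-j}$ for all $j\ge2$.

\begin{lemma}\label{hybrid}
For a fresh orbit the following hold.
\begin{enumerate}
\item[(a)] Given $\cH$, the parameters $t$ and $\tilde t$ have the same law.
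\item[(b)] The hybrid and the true orbit coincide, unless the true orbit returns to within $\rho_j$ of its kick point.
\item[(c)] Let $l\ge n_0+1+(D-3)j$. Given $\cH$ and $\tilde t$, the point $\tilde z_l$ has a density that differs by at most $Ce^{-j}$ in $L^\infty$ from the density of $(f^{\tilde t}_{u_0\cdots u_{l-1}})_*m$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) holds because $t_{b,Q}$ is unrevealed. Part (b) holds because the two families of maps agree outside $\supp\zeta_Q$. Given $\cH$ and $\tilde t$, the point $z_{n_0+1}$ is a constant plus $a_jt_{b,Q}$. Its density has Lipschitz norm at most $Ca_j^{-d-1}$, so (c) follows from \eqref{memory}.
\end{proof}

We call an orbit \emph{clean} if it stays farther than $2\rho_j$ from $\cS$, and its points at all other times are farther than $2\rho_j$ from its kick point.

Next we define a family of test functions that does not depend on $t$. For a large integer $\ell$, put $w=\lfloor e^{\ell/4}\rfloor$ and $\delta_\ell=2^{-\lfloor\ell/(4d)\rfloor}$, and let $\chi(s)=\max(1-|s|,0)$. The products of the rescaled tents $\chi$ form a partition of unity $(\chi_c)$ on $X$, indexed by the points $c$ of the grid of mesh $\delta_\ell$. Let $\mathcal N_\ell$ be the set of tuples $(\phi_i)_{i\in I}$ in which each $\phi_i$ is a linear combination of the $\chi_c$ with coefficients in $\delta_\ell\Z\cap[-1,1]$. Let $\cF_\ell$ consist of the functions
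\[
F\big((i_l,z_l)_{0\le l<w}\big)=\prod_{a=1}^J\chi\Big(\sum_{l\in\mathcal I_a}\phi_{i_l}(z_l)-y_a\Big),
\]
where $\phi\in\mathcal N_\ell$, $J\le w$, the $\mathcal I_a$ are subintervals of $[0,w)$, and the $y_a$ are integers with $|y_a|\le w$. Then $0\le F\le1$ and $\log\#\cF_\ell\le e^\ell$. Each $F$ is $e^\ell$-Lipschitz for the distance $\max_l|z_l-z_l'|$. The family contains $\chi_c(z_l)=\chi(\chi_c(z_l)-1)$. We write
\[
F^{[n]}_\omega(x)=F\big((\omega_{n+l},f_\omega^{n+l}x)_{0\le l<w}\big).
\]

Let $A\ge\kappa\ge2$ be integers. Put
\[
j=A\ell,\qquad n_0=\kappa\ell,\qquad g=Dj,\qquad L=g-n_0+w,
\]
so that $L\le2w$ for large $\ell$. For points $x,x'$ and a probability vector $p$, consider the orbits $(x_l)_{l\le L}$ and $(x'_l)_{l\le L}$ under the same $\omega\sim\P=p^{\otimes\Z}$. Let $\mathcal C$ be the event that the orbit of $x'$ is not clean, or that the orbit of $x$ comes within $2\rho_j$ of $\cS\cup\{x'_{n_0}\}$. Put
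\[
\Gamma(x,x')=\P(\mathcal C)+\sup_y\P(|x'_{n_0}-y|\le2\rho_j),\qquad
G_\omega=F_\omega^{[g-n_0]}-\int F_\omega^{[g-n_0]}\,dm .
\]

\begin{lemma}\label{pairs}
For $\Pi$-almost every $t$, all $A\ge\kappa\ge2$ and all large $\ell$, we have
\[
|\E\,G_\omega(x)G_\omega(x')|\le Ce^{-\ell}+Ce^{5\ell}\,\Gamma(x,x')
\]
simultaneously for all $x,x'\in X$, all $p$ and all $F\in\cF_\ell$.
\end{lemma}

\begin{proof}
First fix $x,x',p,F$, and write $\mathcal W(t)=\E\,G_\omega(x)G_\omega(x')$. Define $\Gamma_0$ like $\Gamma$, but with $\rho_j$ in place of $2\rho_j$ and without the conditions involving $\cS$. Let $K=\lceil e^{4\ell}\rceil$. Draw independent samples $(\omega^s,y^s,y'^s)$, $1\le s\le K$, from $\P\times m\times m$, independently of $t$. With $F^s=F^{[g-n_0]}_{\omega^s}$, put
\[
W_s=\big(F^s(x)-F^s(y^s)\big)\big(F^s(x')-F^s(y'^s)\big).
\]
Given $t$, these variables are independent and have mean $\mathcal W(t)$.

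For $s=1,\dots,K$ in turn, expose the $\omega^s$-orbits of $x$, $y^s$, $x'$ and $y'^s$, in this order and up to time $L$. Let $\cH_s$ be the information after sample $s$. Let $N_s\in\cH_s$ be the event that the kick point $x'_{n_0}$ of sample $s$ lies within $\rho_j$ of a point exposed earlier or of a later point of its own orbit. Let $\cH$ be the information on arrival at this kick point; it does not include $y'^s$.

If the orbit of $x'$ is fresh, Lemma~\ref{hybrid}(c) shows that the mean of $F$ along the hybrid orbit, given $\cH$ and $\tilde t$, is within $Ce^{-j}$ of $\int F^s\,dm$ computed with $\tilde t$. By (a), the mean of this integral given $\cH$ equals that of $F^s(y'^s)$. By (b), therefore,
\[
\big|E[F^s(x')-F^s(y'^s)\mid\cH]\big|\le Ce^{-j}+\Pr(N_s\mid\cH).
\]
If the orbit is not fresh, $N_s$ occurs and the inequality is trivial. The first factor of $W_s$ is $\cH$-measurable and bounded by $1$, so
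\begin{equation}\label{drift}
|E[W_s\mid\cH_{s-1}]|\le Ce^{-\ell}+\Pr(N_s\mid\cH_{s-1}).
\end{equation}
On the other hand, condition on $t$ and on the earlier samples. Those samples contain at most $4K(L+1)\le e^{5\ell}$ points, and the points of the orbit of $y^s$ have bounded densities. Hence $N_s$ has conditional probability at most
\begin{equation}\label{Ns}
e^{5\ell}\Gamma_0+CL\rho_j^d\le e^{5\ell}\Gamma_0+Ce^{-\ell}.
\end{equation}

We apply Azuma's inequality four times: to $W_s$ and to $1_{N_s}$, once in the filtration $(\cH_s)$ and once conditionally on $t$. Outside an event of probability $8\exp(-ce^{2\ell})$, each of the four averages over $s$ is within $e^{-\ell}$ of the average of the corresponding conditional means. Combining this with \eqref{drift} and \eqref{Ns} gives
\begin{equation}\label{net}
|\mathcal W(t)|\le Ce^{-\ell}+e^{5\ell}\Gamma_0 .
\end{equation}
This inequality involves only $t$. It therefore fails with $\Pi$-probability at most $8\exp(-ce^{2\ell})$.

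Let $x$, $x'$ and $p$ range over nets of mesh $\exp(-e^\ell)$, and let $F$ range over $\cF_\ell$. There are at most $\exp(Ce^\ell)$ cases. By the Borel--Cantelli lemma, \eqref{net} almost surely holds in all of them for large $\ell$.

Finally, move arbitrary $x,x',p$ to the nearest net points. The law of the first $L$ letters changes by at most $CL\exp(-e^\ell)$ in total variation. Outside $\mathcal C$, both orbits keep their branches and move by at most $\Lambda^L\exp(-e^\ell)\le\min(\rho_j/2,e^{-2\ell})$. Hence $\mathcal W$ changes by at most $Ce^{-\ell}+C\P(\mathcal C)$, and the value of $\Gamma_0$ at the net points is at most $C\Gamma(x,x')+e^{-6\ell}$. The lemma follows.
\end{proof}

The next proposition is the estimate behind Theorems~\ref{T1} and~\ref{T2}. We write $\E^+$ for the expectation over $(\omega_l)_{l\ge0}$, with the past fixed arbitrarily.

\begin{proposition}\label{master}
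For $\Pi$-almost every $t$ and every Bernoulli $\P$, there are $A_0$ and $C_2$ with the following property. If $A\ge A_0$, $\ell$ is large enough in terms of $t$, $\P$ and $A$, and $g=DA\ell$, then
\[
\E^+\Big|\int F^{[g]}_\omega\,d\nu-\nu(X)\int F_\omega^{[g]}\,d\mu_\omega\Big|^2\le Ce^{-\ell}+e^{C_2\ell}\,\nu^*(2^{-A\ell})
\]
for all $F\in\cF_\ell$ and all measures $\nu$ of mass at most $1$.
\end{proposition}

\begin{proof}
Choose $\kappa\ge2$ with $\gamma\kappa\ge7$, and $A_0\ge\kappa$ with $A_0\log2>C_*\kappa$. Then $2\rho_j\le e^{-C_*n_0}$ for large $\ell$. By \eqref{memory}, the expression inside the modulus equals
\[
\int G_{\sigma^{n_0}\omega}(f_\omega^{n_0}x)\,d\nu(x)+O(e^{-\ell}).
\]
Square it, condition on the first $n_0$ letters, and apply Lemma~\ref{pairs}. We obtain the upper bound
\[
Ce^{-\ell}+Ce^{5\ell}\iint\E\,\Gamma(x_{n_0},x'_{n_0})\,d\nu(x)\,d\nu(x').
\]
In terms of the orbits of $x$ and $x'$, the kick point is now $x'_{2n_0}$, and the relevant times are $n_0\le l\le n_0+L$.

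By \eqref{nc}, three contributions are each at most $CLe^{-\gamma n_0}$: the supremum in $\Gamma$, the approaches of either orbit to $\cS$, and the returns of $x'_l$ to the kick point at times $l\ge3n_0$. For the last one we condition on the first $2n_0$ letters.

If $|x'_l-x'_{2n_0}|\le2\rho_j$ for some $l<3n_0$ with $l\ne2n_0$, then $x'\in\mathcal R_{3n_0}(2\rho_j)$. If the orbit of $x$ approaches the kick point, then $x'$ lies in the preimage under $f_\omega^{2n_0}$ of one of the balls $B(x_l,2\rho_j)$. For fixed $\omega$ and $x$, Lemma~\ref{cover} bounds the $\nu$-measure of these $x'$ by $CLe^{3C_0n_0}\nu^*(2^{-j})$. Since $L\le2e^{\ell/4}$, the result follows with $C_2=3C_0\kappa+6$.
\end{proof}

\section{Proof of the main theorems}\label{S5}

In Sections~\ref{S51}--\ref{S53} we fix a parameter $t$ for which Propositions~\ref{nonconc} and~\ref{master} hold, and a Bernoulli measure $\P$. We write $\nu_n=(f_\omega^n)_*\nu$.

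\subsection{Loss of memory}\label{S51}

\begin{lemma}\label{loss}
Given $\alpha,M>0$ and $\beta\in(0,1]$, there are $C,c>0$ with the following property. Let $\nu$ be a probability measure with $\nu^*(\rho)\le M\rho^\alpha$ for all $\rho\ge e^{-n}$. Then there is a random variable $\Delta_n$ such that $\E\Delta_n\le Ce^{-cn}$ and, for all $\phi$,
\[
\Big|\int\phi\,d\nu_n-\int\phi\,d\mu_{\sigma^n\omega}\Big|\le\Delta_n\|\phi\|_\beta .
\]
\end{lemma}

\begin{proof}
We may assume that $n$ is large. Choose $A\ge A_0$ with $\alpha A\log2\ge C_2+1$, and let $\ell=\lfloor n/(DA)\rfloor$. Then $0\le n-g<w$ and $2^{-A\ell}\ge e^{-n}$. Apply Proposition~\ref{master} to the functions $\chi_c(z_{n-g})$. Since there are at most $2^{\ell/4}$ of them, the variable
\[
\Delta=\sum_c\Big|\int\chi_c\,d\nu_n-\int\chi_c\,d\mu_{\sigma^n\omega}\Big|
\]
satisfies $\E\Delta\le Ce^{-\ell/4}$. With $o_c=\osc(\phi,c,2\sqrt d\,\delta_\ell)$, we have
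\[
\Big|\phi(z)-\sum_c\phi(c)\chi_c(z)\Big|\le\sum_co_c\chi_c(z)\le\osc(\phi,z,4\sqrt d\,\delta_\ell).
\]
Integrate the first inequality against $\nu_n$ and $\mu_{\sigma^n\omega}$, and use $\mu_{\sigma^n\omega}\le Cm$. This gives the claim with $\Delta_n=C(\Delta+\delta_\ell^\beta)$.
\end{proof}

\subsection{Proof of Theorem~\ref{T1}}
Let $\nu$ be the law of $f_\omega^{\lceil n/2\rceil}x$. By \eqref{nc}, it satisfies $\nu^*(\rho)\le M\rho^{\gamma/C_*}$ for $\rho\ge e^{-n/2}$, with $M$ independent of $x$ and $n$. Apply Lemma~\ref{loss} to the remaining $\lfloor n/2\rfloor$ steps and take expectations. This proves (i).

For (ii), let $P\phi=\sum_ip_i\,\phi\circ f_i$. Sums and products of regular functions are regular. Also $\|\phi\circ f_i\|_\beta\le C\|\phi\|_\beta$. Indeed, if $\rho\le\rho_*$ and $\dist(z,\cS)>\rho$, then $\osc(\phi\circ f_i,z,\rho)\le\osc(\phi,f_iz,\Lambda\rho)$, and it remains to use (A2) and $\cL_{f_i}1\le C$.

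For regular $\phi$, part (i) shows that $\Phi=\sum_{n\ge0}(P^n\phi-\bar\mu(\phi))$ is bounded and solves $\Phi-P\Phi=\phi-\bar\mu(\phi)$ at every point. It is regular, because for some $\beta'>0$ and all $\rho\le1$,
\[
\int\osc(\Phi,z,\rho)\,dm(z)\le C\sum_n\min(C^n\rho^\beta,e^{-cn})\le C\rho^{\beta'} .
\]
Take $\phi=\sum_ip_i\psi_i$, so that $\bar\mu(\phi)=\int\psi_{\omega_0}\,d\mu$. For every starting point, the variables
\[
\xi_l=\psi_{\omega_l}(x_l)-\bar\mu(\phi)+\Phi(x_{l+1})-\Phi(x_l)
\]
are bounded martingale differences. Their conditional variance is $v(x_l)$ for a regular function $v$. Put $\Sigma_0^2=\bar\mu(v)$. The same decomposition applied to $v$, together with Azuma's inequality, gives $\sum_{l<n}v(x_l)=\Sigma_0^2n+O(\sqrt n\log n)$ almost surely.

We now use Skorokhod's embedding \cite[Appendix I]{HH}. At step $l$, embed the conditional law of $\xi_l$ given $\omega_0,\dots,\omega_{l-1}$, and then draw $\omega_l$ conditionally on the value obtained. This gives $\sum_{l<n}\xi_l=W(T_n)$, where $T_{l+1}-T_l$ has conditional mean $v(x_l)$ and bounded second moment. By the strong law for square-integrable martingales, $T_n=\Sigma_0^2n+O(\sqrt n\log n)$ almost surely. The Gaussian maximal inequality and the Borel--Cantelli lemma then give $W(T_n)-W(\Sigma_0^2n)=O(n^{1/4}\log n)$. \qed

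\subsection{Proof of Theorem~\ref{T2}}\label{S53}
Part (i) follows from Lemma~\ref{loss}, since $\sum_ne^{cn/2}\Delta_n$ has finite expectation. For (ii) we may assume that $|\psi_i|\le1$. Applying Lemma~\ref{loss} to indicators of balls, we get
\begin{equation}\label{balls}
\E\,\nu_n^*(\rho)\le C(\rho^d+e^{-cn}).
\end{equation}
Let $N$ run over the large powers of $2$. Put $\ell=\lceil C_3\sqrt N\log N\rceil$, where $C_3\ge1$ is an absolute constant chosen below. Fix $A\ge A_0$ with $dA\log2\ge C_2+1$, and let $g=DA\ell$. Then $2\sqrt N\le g\le N/2$ and $w\ge2N$.

Let $n\ge N/2$, and let $\nu'$ be a measure that depends only on $(\omega_l)_{l<n}$ and satisfies $\nu'\le\nu_n$ or $\nu'\le\mu_{\sigma^n\omega}$. Condition on these letters and use Proposition~\ref{master}, \eqref{balls} and $\ell=o(N)$. For every $F\in\cF_\ell$ we obtain
\begin{equation}\label{key}
\E\Big|\int F^{[g]}_{\sigma^n\omega}\,d\nu'-\nu'(X)\int F^{[g]}_{\sigma^n\omega}\,d\mu_{\sigma^n\omega}\Big|\le Ce^{-\ell/2}.
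\end{equation}

\emph{Step 1: discretization.} Choose $\hat\psi\in\mathcal N_\ell$ with coefficients within $\delta_\ell$ of the values $\psi_i(c)$. The error $e_N=\sum_i|\psi_i-\hat\psi_i|$ satisfies $\int e_N\,dm\le C\delta_\ell^\beta$ and $\|e_N\|_\beta\le C/\delta_\ell$. By Lemma~\ref{loss}, $\E\int e_N\,d\nu_l=O(N^{-6})$ for $N\le l<2N$, and the same bound holds for $\mu_{\sigma^l\omega}$. So, for almost every $\omega$,
\[
\sum_N\ \sum_{N\le l<2N}e_N(x_l)<\infty
\]
almost surely under both $\nu$ and $\mu_\omega$.

For an interval $\mathcal I\subset[N,2N)$, define the random rounding
\[
Y(\mathcal I)=\Big\lfloor U+\sum_{l\in\mathcal I}\hat\psi_{\omega_l}(x_l)\Big\rfloor,
\]
with a new independent uniform variable $U\in[0,1)$ for each rounding. Given the orbit, the probability that $Y(\mathcal I)=y$ is $\chi(\sum_{l\in\mathcal I}\hat\psi_{\omega_l}(x_l)-y)$. Thus joint probabilities of roundings are given by functions in $\cF_\ell$.

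\emph{Step 2: short intervals.} Let $\mathcal I\subset[N,2N)$ have length at most $g$. By \eqref{azuma} and the bound on $e_N$, there is $C$ such that
\[
\Big|Y(\mathcal I)-\sum_{l\in\mathcal I}\int\psi_{\omega_l}\,d\mu_{\sigma^l\omega}\Big|\le CN^{1/4}\log N
\]
except with probability $O(N^{-4})$ under $\mu_\omega$. By \eqref{key} with $n=N-g$, the total variation distance between the laws of $Y(\mathcal I)$ under $\nu$ and under $\mu_\omega$ has expectation at most $CNe^{-\ell/2}$. There are at most $N^2$ intervals. By the Borel--Cantelli lemma and Step 1, for almost every $\omega$ the increments of $\tilde S$ over all these intervals are $O(N^{1/4}\log N)$, almost surely under both measures.

\emph{Step 3: coupling.} Choose times $N+g=N_0<N_1<\dots<N_J=2N$, with $J\le\sqrt N$ and spacings at most $g$. Let $Y_N=(Y([N_0,N_a)))_{1\le a\le J}$, and let $\pi_N$ be its law under $\mu_\omega$. The vector $(Y_{N'})_{N'\le N}$ takes values in a fixed set with at most $\exp(C\sqrt N\log N)$ elements, where $C$ is absolute. We choose $C_3$ so that this number is at most $e^{\ell/4}$.

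Let the initial law be either $\nu$ or $\mu_\omega$. Fix a value of $(Y_{N'})_{N'<N}$, and let $\nu'$ be the distribution of $x_N$ restricted to the event that this value is taken. Then $\nu'$ is admissible in \eqref{key} with $n=N$. Let $\epsilon_N(\omega)$ be the mean total variation distance between $\pi_N$ and the conditional law of $Y_N$ given $(Y_{N'})_{N'<N}$. Summing \eqref{key} over all values of $(Y_{N'})_{N'\le N}$, we find $\E\epsilon_N\le Ce^{-\ell/4}$. Hence $\sum_N\epsilon_N(\omega)<\infty$ for almost every $\omega$.

Fix such an $\omega$. Successive maximal couplings, as in \cite{BP}, produce independent variables $Y_N^*$ with laws $\pi_N$ such that $\Pr(Y_N\ne Y_N^*)\le\epsilon_N$. Do this for both initial laws, and glue the two constructions along $(Y_N^*)$. We obtain a coupling of $x\sim\nu$ and $y\sim\mu_\omega$ in which the two vectors $Y_N$ almost surely agree for all large $N$.

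By Step 1, the sums over each $[N_0,N_a)$ along the two orbits then differ by $O(1)$. By Step 2, the interval $[N,N_0)$ and the part after the last $N_a\le n$ contribute $O(N^{1/4}\log N)$. So $S_n(\omega,x)-S_n(\omega,y)$ varies by $O(N^{1/4}\log N)$ as $n$ runs over $[N,2N]$. Summing over dyadic $N$ proves the estimate. Gluing this coupling along $y$ with the one in \eqref{asip} gives the last assertion. \qed

\subsection{Proof of Theorem~\ref{T3}}
Fix a countable dense set of continuous functions $\phi$ on $\Omega\times X$, each Lipschitz in $x$ and depending on finitely many letters. Fix such a $\phi$, a rational $\epsilon>0$, an integer $\kappa\ge1$, and an integer $A$ with $2^A>e^{C_*}$. For large $n$ put
\[
j=A\kappa n,\qquad L=Dj+2n,
\]
so that $2\rho_j\le e^{-C_*\kappa n}$. For $z\in X$ and $v\in I^L$, consider the $v$-orbit $(z_l)$, with kick point $z_n$. For $Dj\le l<Dj+n$, the function $\phi_l=\phi(\sigma^l\omega,\cdot)$ is the same for all $\omega$ that begin with $v$. Let $E_l^t=\int\phi_l\circ f^t_{v_0\cdots v_{l-1}}\,dm$. We call the pair $(z,v)$ \emph{deviant} if
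\begin{equation}\label{deviant}
\Big|\sum_{Dj\le l<Dj+n}\big(\phi_l(z_l)-E^t_l\big)\Big|>\epsilon n .
\end{equation}

\begin{lemma}\label{array}
There is $K=K(\phi,\epsilon,\kappa)$ such that the following holds for $\Pi$-almost every $t$ and all large $n$. If $z^1,\dots,z^K\in X$ and $v^1,\dots,v^K\in I^L$ are such that all $K^2$ pairs $(z^a,v^{a'})$ are clean and deviant, then the kick point of one pair lies within $2\rho_j$ of the orbit of another.
\end{lemma}

\begin{proof}
Let $t^0$ be $t$ with its level-$j$ coordinates set to zero. We first note that $|E_l^t-E_l^{t^0}|\le\epsilon/4$ for large $n$, uniformly in $t$, $v$ and $l$. Indeed, by \eqref{memory}, keeping only the last $l_0$ maps changes each integral by $O(\theta^{l_0})$. For fixed $l_0$, the two remaining orbits stay $O(a_j)$-close unless one of them passes within $O(a_j)$ of $\cS$. By (A2), this happens only for a set of starting points of measure $O(a_j)$.

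Suppose that an array violates the conclusion. Move each $z^a$ to a net of mesh $\rho_j\Lambda^{-L}/2$. Since the orbits are clean, they move by at most $\rho_j/2$. Every kick point is then still farther than $\rho_j$ from all other points of all $K^2$ orbits. Moreover, \eqref{deviant} holds with $t^0$ and $\epsilon/2$ in place of $t$ and $\epsilon$. There are at most $e^{CjK}$ choices of net points and words.

Fix one choice and expose the $K^2$ orbits in turn. Each must be fresh, must not return to within $\rho_j$ of its kick point, and must deviate in the sense just stated. This event is determined once that orbit is exposed, because $t^0$ is $\cH_0$-measurable. On this event the hybrid orbit equals the true one, so its sum differs from $\sum_lE_l^{\tilde t}$ by more than $\epsilon n/4$. By Lemma~\ref{hybrid}(c), the point $\tilde z_{Dj}$ has a bounded density given $\tilde t$ and the earlier exposure. Lemma~\ref{acim} therefore bounds the conditional probability of the event by $Ce^{-cn}$, with $C$ and $c$ independent of $K$. The total probability is at most $e^{CjK}(Ce^{-cn})^{K^2}$, which is summable in $n$ if $K$ is large.
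\end{proof}

Fix $t$ satisfying Proposition~\ref{nonconc}, and Lemma~\ref{array} for all the countably many triples $(\phi,\epsilon,\kappa)$. Let $\P$ be ergodic with entropy $H>0$. Choose $\kappa$ with $H\kappa/2\ge2C_0+H$, take $\eta=H/4$ in Proposition~\ref{nonconc}, and put $\delta=H/(16K^2)$. Write $\P[u]$ for the measure of the cylinder of a word $u$, and $|u|$ for its length. Call $u$ \emph{typical} if $|\log\P[u]+H|u||\le\delta n$.

For $x\in X$, let $\mathcal D_x$ be the set of pairs $(u,v)\in I^{\kappa n}\times I^L$ such that $u$, $v$ and $v_0\cdots v_{n-1}$ are typical and $(f_ux,v)$ is clean and deviant. We claim that, for large $n$ and every $x$,
\begin{equation}\label{count}
\#\mathcal D_x\le e^{H(\kappa n+L)-2\delta n}.
\end{equation}
Let $\mathcal P=\sum_{\mathcal D_x}\P[u]\P[v]$. Draw words $u^1,\dots,u^K$ and $v^1,\dots,v^K$ independently from the marginals of $\P$. Two applications of Jensen's inequality show that all $K^2$ pairs belong to $\mathcal D_x$ with probability at least $\mathcal P^{K^2}$. When they do, Lemma~\ref{array} says that the kick point of some pair $(u,v)$ of the array is within $2\rho_j$ of the orbit of a pair with different indices. There are two cases.
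\begin{itemize}
\item The first indices differ. Condition on all words except $u$. By Lemma~\ref{cover}, $f_ux$ lies in one of $(L+1)e^{C_0n}$ given balls of radius $2\rho_j$. Each is reached by at most $e^{H\kappa n/4}$ words, and a typical word has probability at most $e^{-H\kappa n+\delta n}$.
\item The second indices differ. Condition on all words except $v$. At most $(L+1)e^{Hn/4}$ prefixes $v_0\cdots v_{n-1}$ qualify, and a typical one has probability at most $e^{-Hn+\delta n}$.
\end{itemize}
In either case the probability is at most $e^{-Hn/3}$. Thus $\mathcal P^{K^2}\le K^4e^{-Hn/3}$, and $\mathcal P\le e^{-4\delta n}$ for large $n$. Every pair in $\mathcal D_x$ has weight at least $e^{-H(\kappa n+L)-2\delta n}$, which proves \eqref{count}.

Now let $uv$ be the first $\kappa n+L$ letters of $\omega$. Let $T_n$ be the event that $u$, $v$ and $v_0\cdots v_{n-1}$ are typical and that
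\[
\P\big([\omega_a\cdots\omega_{a'-1}]\,\big|\,(\omega_l)_{l<a}\big)\le e^{-H(a'-a)+\delta n}\qquad(0\le a<a'\le\kappa n+L).
\]
Since $\kappa n+L$ is a fixed multiple of $n$, the Shannon--McMillan--Breiman theorem and the ergodic theorem for the information function give $\P(T_n)\to1$. Suppose that a set of at most $M$ words is determined by the letters before time $a$. Given the past, the probability that $T_n$ holds and $\omega_a\cdots\omega_{a'-1}$ belongs to this set is at most $Me^{-H(a'-a)+\delta n}$.

Let $x$ be a function of the past. We apply this observation to the ways in which $(f_ux,v)$ can be deviant or unclean.
\begin{itemize}
\item If the pair is clean and deviant and $T_n$ holds, then $(u,v)\in\mathcal D_x$. By \eqref{count}, the probability is at most $e^{-\delta n}$.
\item If the orbit approaches $\cS$ at some time, or approaches its kick point at a time $l\ge2n$, then the preceding $n$ letters lie in a predetermined set of at most $e^{Hn/4}$ words. On $T_n$, the total probability is at most $2(L+1)e^{-Hn/2}$.
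\item If it approaches its kick point at another time $l<2n$, then $f_ux\in\mathcal R_{2n}(2\rho_j)$. This leaves at most $e^{2C_0n+H\kappa n/4}$ words $u$, so on $T_n$ the probability is at most $e^{-Hn}$.
\end{itemize}
Consequently, uniformly in the choice of $x$,
\begin{equation}\label{cond}
\P\big((f_ux,v)\text{ is deviant}\,\big|\,(\omega_l)_{l<0}\big)\le\P\big(T_n^c\,\big|\,(\omega_l)_{l<0}\big)+o(1).
\end{equation}

Let $B_l$ be the event in \eqref{cond} for the sequence $\sigma^l\omega$ and the point $f_\omega^lx$, which is a function of the past of $\sigma^l\omega$. It is determined by the letters before time $l+\kappa n+L$. Along each residue class modulo $\kappa n+L$, the variables $1_{B_l}-\P(B_l\mid(\omega_i)_{i<l})$ are bounded martingale differences, so their averages tend to zero. By \eqref{cond} and the ergodic theorem, the set of $l$ for which $B_l$ occurs almost surely has upper density at most $\P(T_n^c)+o(1)$.

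By \eqref{memory}, the centering terms in \eqref{deviant} differ by $O(\theta^{Dj})$ from the integrals against the corresponding sample measures. Averaging the sums in \eqref{deviant} over all starting times and letting $n\to\infty$, we obtain, almost surely,
\[
\limsup_{N\to\infty}\frac1N\Big|\sum_{l<N}\Big(\phi(\tau^l(\omega,x))-\int\phi(\sigma^l\omega,\cdot)\,d\mu_{\sigma^l\omega}\Big)\Big|\le\epsilon .
\]
By the ergodic theorem for $\sigma$, the averages of the integrals converge to $\int\phi\,d\mu$. Since $\epsilon$ and $\phi$ are arbitrary, the theorem follows. \qed

\appendix
\section{Verification of Hypotheses (A1)--(A3) for the examples}\label{app}

In both examples (A1) is stable under small $C^1$ perturbations, and (A2) holds because $\cS$ is empty or finite. Composition with a map of $\cU$ is uniformly bounded on the relevant space $BV$.

In Example~1, the maps in $\cU$ have uniformly bounded $C^2$ norms and a common expansion constant. Their transfer operators are uniformly bounded on H\"older functions. They also send one cone of positive functions with H\"older logarithm into a smaller such cone. The classical cone and coupling arguments \cite{Ki,OSY} give uniform exponential decay on functions of mean zero. The iterates of $1$ stay in the cone and are thus bounded below. Together with the decay, this gives the last condition of (A3).

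In Example~2, the partition is fixed and we may take $\lambda>2$. The Lasota--Yorke inequality
\[
\var(\cL_g\varphi)\le\frac2\lambda\var\varphi+C\|\varphi\|_1
\]
therefore holds uniformly for $g\in\cU$. If an arc contains a piece, its image is the whole circle. Otherwise it meets at most two pieces, and its image is either the whole circle or contains an arc that is longer by the factor $\lambda/2$. Hence every arc covers the circle after a time that depends only on its length, along every sequence in $\cU$. This is the uniform covering condition of \cite{DFGV}. The cone argument of \cite[Appendix A]{DFGV} derives the remaining conditions of (A3) from these two facts.

\begin{thebibliography}{99}
\bibitem{ANV} R. Aimino, M. Nicol and S. Vaienti, \emph{Annealed and quenched limit theorems for random expanding dynamical systems}, Probab. Theory Related Fields 162 (2015), 233--274.
\bibitem{ALS} A. Ayyer, C. Liverani and M. Stenlund, \emph{Quenched CLT for random toral automorphism}, Discrete Contin. Dyn. Syst. 24 (2009), 331--348.
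\bibitem{BZ} T. B\'enard and Z. Zhang, \emph{Rigidity and equidistribution of random walks by diffeomorphisms near the conservative regime}, arXiv:2605.27008.
\bibitem{BQ} Y. Benoist and J.-F. Quint, \emph{Mesures stationnaires et ferm\'es invariants des espaces homog\`enes}, Ann. of Math. 174 (2011), 1111--1162.
\bibitem{BP} I. Berkes and W. Philipp, \emph{Approximation theorems for independent and weakly dependent random vectors}, Ann. Probab. 7 (1979), 29--54.
\bibitem{BS} E. Bolthausen and A.-S. Sznitman, \emph{On the static and dynamic points of view for certain random walks in random environment}, Methods Appl. Anal. 9 (2002), 345--375.
\bibitem{BFLM} J. Bourgain, A. Furman, E. Lindenstrauss and S. Mozes, \emph{Stationary measures and equidistribution for orbits of nonabelian semigroups on the torus}, J. Amer. Math. Soc. 24 (2011), 231--280.
\bibitem{Bo} J.-B. Boyer, \emph{Central limit theorem and law of the iterated logarithm for the linear random walk on the torus}, arXiv:1602.03849.
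\bibitem{BRH} A. Brown and F. Rodriguez Hertz, \emph{Measure rigidity for random dynamics on surfaces and related skew products}, J. Amer. Math. Soc. 30 (2017), 1055--1132.
\bibitem{DGW} Y. Dayan, A. Ganguly and B. Weiss, \emph{Random walks on tori and normal numbers in self similar sets}, arXiv:2002.00455.
\bibitem{DoH} D. Dolgopyat and Y. Hafouta, \emph{Rates of convergence in CLT and ASIP for sequences of expanding maps}, arXiv:2401.08802.
\bibitem{DFGV} D. Dragi\v cevi\'c, G. Froyland, C. Gonz\'alez-Tokman and S. Vaienti, \emph{Almost sure invariance principle for random piecewise expanding maps}, Nonlinearity 31 (2018), 2252--2280.
\bibitem{DH} D. Dragi\v cevi\'c and Y. Hafouta, \emph{Almost sure invariance principle for random dynamical systems via Gou\"ezel's approach}, Nonlinearity 34 (2021), 6773--6798.
\bibitem{DHS} D. Dragi\v cevi\'c, Y. Hafouta and J. Sedro, \emph{A vector-valued almost sure invariance principle for random expanding on average cocycles}, arXiv:2108.08714.
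\bibitem{Fu} H. Furstenberg, \emph{Disjointness in ergodic theory, minimal sets, and a problem in Diophantine approximation}, Math. Systems Theory 1 (1967), 1--49.
\bibitem{HH} P. Hall and C. C. Heyde, \emph{Martingale Limit Theory and Its Application}, Academic Press, 1980.
\bibitem{HLL} W. He, T. Lakrec and E. Lindenstrauss, \emph{Affine random walks on the torus}, arXiv:2003.03743.
\bibitem{HS} M. Hochman and P. Shmerkin, \emph{Equidistribution from fractal measures}, Invent. Math. 202 (2015), 427--479.
\bibitem{Ho} B. Host, \emph{Nombres normaux, entropie, translations}, Israel J. Math. 91 (1995), 419--428.
\bibitem{HSY} B. Hunt, T. Sauer and J. Yorke, \emph{Prevalence: a translation-invariant ``almost every'' on infinite-dimensional spaces}, Bull. Amer. Math. Soc. 27 (1992), 217--238.
\bibitem{KH} V. Kaloshin and B. Hunt, \emph{Stretched exponential estimates on growth of the number of periodic points for prevalent diffeomorphisms I}, Ann. of Math. 165 (2007), 89--170.
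\bibitem{Ki} Y. Kifer, \emph{Equilibrium states for random expanding transformations}, Random Comput. Dynam. 1 (1992/93), 1--31.
\bibitem{KST} T. K\H ov\'ari, V. T. S\'os and P. Tur\'an, \emph{On a problem of K. Zarankiewicz}, Colloq. Math. 3 (1954), 50--57.
\bibitem{OSY} W. Ott, M. Stenlund and L.-S. Young, \emph{Memory loss for time-dependent dynamical systems}, Math. Res. Lett. 16 (2009), 463--475.
\bibitem{Ts} M. Tsujii, \emph{Physical measures for partially hyperbolic surface endomorphisms}, Acta Math. 194 (2005), 37--132.
\end{thebibliography}

\end{document}
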